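\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\dv}{div}
\begin{document}
\title[Which extended Ramanujan series reduce]{Which extended Ramanujan series for $1/\pi$ reduce to simpler hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillera reduced seven Ramanujan series for $1/\pi$, extended with a parameter $a$, to series with only two rising factorials in the numerator and two in the denominator. He conjectured that every extended Ramanujan series has a reduction. We prove an eighth identity of this kind and show that, for arguments inside the unit circle, the list is then complete. Every other extended series is transcendental over the field generated by all these simpler series together with gamma, exponential and periodic factors.
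\end{abstract}

\maketitle

\section{Introduction}
This paper determines which extended Ramanujan series for $1/\pi$ can be written in terms of series with fewer rising factorials. For $0<s\le\hf$, $0<|z|<1$ and a non-zero polynomial $P$ of degree at most $2$, let
\begin{equation}\label{f}
f(a)=\sum_{n=0}^\infty z^n\,\frac{(a+\frac12)_n(a+s)_n(a+1-s)_n}{(a+1)_n^3}\,P(n+a).
\end{equation}
We make no arithmetic assumption on $s$, $z$ or $P$. The function $f$ satisfies
\begin{equation}\label{rec}
f(a)=P(a)+\frac{T(a+1)}{T(a)}\,f(a+1),\qquad T(a)=z^a\,\frac{(\frac12)_a(s)_a(1-s)_a}{(1)_a^3}.
\end{equation}

Guillera \cite{G1} used the WZ-method to reduce seven series of this form, and three series for $1/\pi^2$, to ``simpler hypergeometric series''. He conjectured that the same can be done for all extended Ramanujan series. He does not define the word simpler, but all his reductions of \eqref{f} have two rising factorials above and two below, instead of three. We allow every series of that shape.

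A \emph{parameter} is a function $x=\dot xa+x(0)$ with \emph{slope} $\dot x\in\Q$ and $x(0)\in\C$. A \emph{short series} is
\[
g_j=g_j(\alpha_1,\alpha_2;\beta_1,\beta_2;w)=\sum_{k=0}^\infty k^j\,\frac{(\alpha_1)_k(\alpha_2)_k}{(\beta_1)_k(\beta_2)_k}\,w^k,\qquad j\ge0,\quad 0<|w|\le1,
\]
where $\alpha_1,\alpha_2,\beta_1,\beta_2$ are parameters. Put $\sigma=\beta_1+\beta_2-\alpha_1-\alpha_2$. Divergent sums are defined by analytic continuation, in $w$ if $w\neq1$ and in the parameters if $w=1$. We omit only the cases where $\beta_1$, $\beta_2$ or (for $w=1$) $\sigma-j-1$ is a constant in $\{0,-1,-2,\dots\}$.

A \emph{closed form} is a meromorphic function $C$ such that $C(a+N)$ is a rational function times $C(a)$ for some integer $N\ge1$. Examples are $c^a$, $\Gamma(x)$ and all functions with a rational period. Let $\mathcal F$ be the field generated by all closed forms and all short series.

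\begin{theorem}
The following conditions on the series \eqref{f} are equivalent.
\begin{enumerate}
\item[(i)] $f$ is algebraic over $\mathcal F$.
\item[(ii)] $f-Rg_0$ is a closed form, for some short series $g_0$ and some rational function $R$.
\item[(iii)] $f$ is a constant multiple of one of the eight series $f_1,\dots,f_8$ of Table 1.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc|cccc}
 &s&z&P(n)&R&\alpha_1,\ \alpha_2&\beta_1,\ \beta_2&w\\ \hline
1&\frac12&\frac14&6n+1&8a&\frac12,\ \frac12&a+1,\ a+1&1\\
2&\frac12&\frac1{64}&42n+5&32a&a+\frac12,\ a+\frac12&2a+1,\ 2a+1&1\\
3&\frac12&-\frac18&6n+1&4a&\frac a2+\frac14,\ \frac a2+\frac34&a+1,\ a+1&1\\
4&\frac14&-\frac14&20n+3&16a&\frac12,\ a+\frac12&a+1,\ 2a+1&1\\
5&\frac16&-\frac{27}{512}&154n+15&128a&\frac a2+\frac14,\ \frac a2+\frac34&a+1,\ 2a+1&1\\ \hline
4'&\frac14&-\frac14&20n+3&\frac{48a^2}{2a-1}&a+\frac12,\ 2a+\frac12&a+1,\ \frac32-a&\frac14\\
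6&\frac14&\frac19&8n+1&\frac{36a^2}{4a-1}&a+\frac12,\ \frac12&a+1,\ \frac32-2a&\frac34\\
7&\frac14&-\frac1{48}&28n+3&\frac{96a^2}{2a-1}&2a+\frac12,\ a+\frac12&2a+1,\ \frac32-a&\frac34\\
8&\frac13&-\frac9{16}&5n+1&\frac{32a^2}{3(2a-1)}&a+\frac12,\ 1-2a&a+1,\ \frac32-a&-\frac13
\end{array}
\]
\caption{The eight series and their reductions. Line $4'$ is a second reduction of $f_4$.}
\end{table}

Lines 1--7 and $4'$ are from \cite{G1}. In lines 1--5 we have $f=Rg_0$. In lines $4'$, 6 and 7, summing Guillera's WZ-pairs over $k$ shows that $Rg_0$ satisfies \eqref{rec}, so that $T\cdot(f-Rg_0)$ is periodic. Line 8 is proved in Section 2.

With this meaning of simpler, the conjecture is therefore false. Of the 36 convergent rational series listed in \cite{CG}, exactly nine have a reduction: these eight, and Bauer's series with $z=-1$ (see \eqref{bauer}). The other 27 include Ramanujan's series with $z=1/99^4$ and the Chudnovskys' series. No series \eqref{f} with irrational $z$ has a reduction.

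After \cite{G1}, Guillera \cite{G3} showed how to prove the periodic terms that he had guessed, and gave further identities for some of the same series. He also found WZ-pairs for $s=\frac13$ and $z=\frac12,-\frac1{16},-\frac9{16}$ \cite{G2}. These lead to sums with at least three factorials above and below, and with five for $z=-\frac9{16}$. Au \cite{Au} gave a systematic construction of WZ-pairs.

To prove (i)$\Rightarrow$(iii) we compare difference equations in $a$. In Section 3 the problem is reduced to a single short series whose equation has $1/T$ as a homogeneous solution. The factor $\Gamma(a+1)^3$ of $1/T$ is the most that a short series can produce. This restriction allows us to list all the possibilities, for $w=1$ in Section 4 and for $w\ne1$ in Section 5.

\section{An identity for one more extended Ramanujan series}

\subsection*{Identity}
Let
\[
f(a)=\sum_{n=0}^\infty\Big(-\frac9{16}\Big)^n\frac{(a+\frac12)_n(a+\frac13)_n(a+\frac23)_n}{(a+1)_n^3}\,[5(n+a)+1].
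\]
Then
\begin{equation}\label{new}
f(a)=\frac4{\sqrt3\,\pi}\cdot\frac{(16/9)^a}{\cos\pi a}\cdot\frac{(1)_a^3}{(\frac12)_a(\frac13)_a(\frac23)_a}
+\frac{32a^2}{3(2a-1)}\sum_{k=0}^\infty\Big(-\frac13\Big)^k\frac{(a+\frac12)_k(1-2a)_k}{(a+1)_k(\frac32-a)_k}.
\end{equation}
At $a=0$ the last sum is $\pi\sqrt3/6$, and so
\[
f(0)=\frac4{\sqrt3\,\pi},\qquad f'(0)=\frac4{\sqrt3\,\pi}\ln192,\qquad f''(0)=\frac4{\sqrt3\,\pi}\big(\ln^2192-3\pi^2\big).
\]
The value $f(0)$ is due to Chan, Liaw and Tan \cite{CLT}.

\begin{proof}
Put $p(k)=(5n+1)(2n+1)-2nk$ and
\begin{gather*}
F(n,k)=B(n,k)\,\frac{16n(2n-k)}{3(2n-2k-1)},\qquad G(n,k)=B(n,k)\,\frac{p(k)}{2n-k+1},\\
B(n,k)=T(n)\Big(-\frac13\Big)^k\frac{(n+\frac12)_k(-2n)_k}{(n+1)_k(\frac12-n)_k}.
\end{gather*}
After clearing denominators, the WZ-relation $G(n,k+1)-G(n,k)=F(n+1,k)-F(n,k)$ becomes
\begin{multline*}
(2n+2k+1)(2n-k+1)\,p(k+1)+3(n+k+1)(2n-2k-1)\,p(k)\\
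=(3n+1)(3n+2)(2n+2k+1)(2n-2k-1)+16n(2n-k)(2n-k+1)(n+k+1),
\end{multline*}
which is checked by expanding. Let $y(a)$ be the second term on the right of \eqref{new}. Then $\sum_kF(a,k)=T(a)y(a)$, and summing the WZ-relation over $k$ shows that $y$ satisfies \eqref{rec}. Hence
\[
S(a)=\Big(\frac9{16}\Big)^a\frac{(\frac12)_a(\frac13)_a(\frac23)_a}{(1)_a^3}\,\big(f(a)-y(a)\big)
\]
satisfies $S(a+1)=-S(a)$.

We determine $S$ by the method of \cite{G3}. In the strip $-\frac14\le\operatorname{Re}a\le\frac34$ its only singularity is a simple pole at $\hf$. The sum over $k$ equals $1$ there, so the residue is $-4/(\sqrt3\pi^2)$. In this strip the ratio of consecutive terms of that sum has modulus at most $\frac23$. So $y$, like $f$, is $O(|a|)$, and $S(a)\to0$ as $|\operatorname{Im}a|\to\infty$. Thus $S(a)\cos\pi a$ is entire, has period $1$ and is $O(e^{\pi|\operatorname{Im}a|})$. It is therefore constant, and the residue gives the value $4/(\sqrt3\pi)$.
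\end{proof}

\section{Difference equations for the extended and the short series}

\subsection{Modules and divisors}
Let $K=\C(a)$, and let $\tau$ be the shift $a\mapsto a+N$. Here $N$ is an even integer, divisible enough for the finitely many slopes and closed forms under discussion. A \emph{module} is a finite-dimensional $K$-space with a bijective semilinear action of $\tau$.

Suppose a module has rank one and a generator $y$ with $\tau y=\nu y$. Its \emph{divisor} is the function $c\mapsto\sum_{n\in\Z}\operatorname{ord}_{c+nN}\nu$ on $\C$, and its \emph{rate} is $|\nu(\infty)|^{1/N}$. Neither depends on $y$.

We write $x\equiv y$ if $x-y$ is a constant integer. A \emph{root} of a parameter $x$ is a point $c$ with $x(c)\in\Z$. The divisor of $K\,\Gamma(x)$ is the function $[x]$ which equals $\operatorname{sgn}\dot x$ at the roots of $x$ and $0$ elsewhere. If three parameters have sum $\equiv0$, a root of two of them is a root of the third, and their slopes add up to $0$. Hence
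\[
\Delta(\alpha,\beta)=[\beta]+[-\alpha]+[\alpha-\beta]
\]
takes only the values $0,\pm1$. It vanishes identically if one of $\alpha,\beta,\alpha-\beta$ is $\equiv0$.

By \eqref{rec}, $E=K+Kf$ is a module. By the next lemma it is an extension of $L=K\,T^{-1}$ by $K$. The module $L$ has rate $1/|z|>1$ and divisor
\[
D=3[a]-[a+\hf]-[a+s]-[a-s].
\]
In particular $D=3$ at every integer. We put $E_i=K+Kf_i$ for $1\le i\le8$.

\begin{lemma}\label{gosper}
The recurrence \eqref{rec} has no rational solution.
\end{lemma}
\begin{proof}
This is Gosper's argument. If $a^3X(a)$ is a rational solution, then
\[
a^3X(a)-z(a+\hf)(a+s)(a+1-s)X(a+1)=P(a).
\]
Among the poles of $X$ in a class modulo $\Z$, the rightmost must be $0$ and the leftmost must be $\hf$, $s$ or $1-s$. So $X$ is a non-zero polynomial. Since $z\ne1$, the left side then has degree at least $3$.
\end{proof}

\subsection{From algebraic to linear relations}
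Call a module \emph{inert} if it has an increasing filtration with semisimple quotients $M_1,M_2,\dots$ such that $L$ is not a composition factor of $M_j\otimes M_i^\vee$ for any $i<j$. A closed form spans an inert module. The next lemma follows the pattern of the theorems of Ostrowski on integrals and of Karr \cite{Kr} on sums.

\begin{lemma}\label{galois}
Suppose that $f$ is algebraic over the field generated by $E_1,\dots,E_8$ and finitely many inert modules of meromorphic functions. Then $f$ is a constant multiple of some $f_i$.
\end{lemma}
\begin{proof}
The eight pairs $(s,|z|)$ of Table 1 are distinct. So $E_i/K\cong L$ for at most one index $i$, and the other $E_i$ are inert. Put $f_*=f_i$ for that index, put $f_*=0$ if there is none, and let $E_*=K+Kf_*$.

Let $\mathcal S$ be the ring generated by the given modules, $T^{\pm1}$ and all $N$-periodic meromorphic functions. For $\Phi=Tf$ we have $\tau\Phi-\Phi\in\mathcal S$. Apply $\tau$ to the minimal equation $\Phi^n+c\Phi^{n-1}+\dots=0$ over the fraction field of $\mathcal S$. Comparing second coefficients shows that $n\Phi+c$ is periodic. Hence $qE\subset\mathcal S$ for some non-zero $q\in\mathcal S$. If $Q$ is the module generated by $q$, then $QE\subset\mathcal S$ and $E$ embeds in $\operatorname{Hom}_K(Q,QE)$. So $E$ lies in the Tannakian category generated by $L$ and the given modules \cite[\S1.4]{PS}.

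Let $\mathfrak u$ be the Lie algebra of the unipotent radical of the Galois group of this category. It kills semisimple modules. Its action on an extension $E'$ of $L$ by $K$ is an equivariant map $\chi_{E'}:\mathfrak u\to L^\vee$. This map is linear in the class of $E'$, and it vanishes only if $E'$ splits. Put $\chi_{E_*}=0$ if $f_*=0$. The kernel of $\chi_{E_*}$ acts faithfully on the sum of the inert modules, so it has no composition factor $L^\vee$. Therefore $\chi_E$ vanishes on this kernel, and the class of $E$ is a multiple of the class of $E_*$.

If $f_*\ne0$, then $s_*=s$ and $z_*^N=z^N$, so $\tau$ multiplies $f$ and $f_*$ by the same factor modulo $K$. In all cases we obtain $c\in\C$ and $R\in K$ such that $T\cdot(f-cf_*-R)$ is periodic. This function tends to $0$ as $a\to+\infty$, so $f-cf_*=R$. By Lemma \ref{gosper}, $cf_*\ne0$. By \eqref{rec}, $zf-cz_*f_*$ is also rational, hence so is $(z-z_*)f$, and $z=z_*$. Now $R$ solves \eqref{rec} with the polynomial $P-cP_*$, so $P=cP_*$.
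\end{proof}

\subsection{The module of a short series}
Terminating series are rational functions, and we ignore them. Put $m_{ij}=\alpha_i-\beta_j$. Call a short series \emph{regular} if no $m_{ij}$ is $\equiv0$.

\begin{lemma}\label{degenerate}
A short series which is not regular lies in a sum of inert modules.
\end{lemma}
\begin{proof}
Say $m_{11}\equiv0$, so that $(\alpha_1)_k/(\beta_1)_k$ is rational in $k$. If also $m_{22}\equiv0$, partial fractions reduce the series to sums $\sum w^k(k+\gamma)^{-j}$; for $w=j=1$ read $-\Gamma'(\gamma)/\Gamma(\gamma)$. Modulo $K$, $\tau$ multiplies each of these by a constant, so they lie in inert modules.

Otherwise put $\alpha=\alpha_2$ and $\beta=\beta_2$. Partial fractions and telescoping reduce the series to $1$ and sums
\[
J=\sum_k w^k\frac{(\alpha)_k}{(\beta)_k},\qquad J_\gamma=\sum_k\frac{w^k}{k+\gamma}\frac{(\alpha)_k}{(\beta)_k}.
\]
Showing only the parameter that changes, we have
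\begin{gather*}
(1-w)\alpha J(\alpha+1)=(\alpha-\beta+1)J+\beta-1,\\
\alpha J_\gamma(\alpha+1)=(\alpha-\gamma)J_\gamma+J,\qquad(\beta-1)J_\gamma(\beta-1)=(\beta-\gamma-1)J_\gamma+J.
\end{gather*}
Raising $\alpha,\beta,\gamma$ together multiplies $J$ and $J_\gamma$ by $\beta/(w\alpha)$ modulo $K$. We carry out $\tau$ by these steps and their inverses, raising before lowering. A step in $\alpha$ alone is needed only if $\dot\alpha\ne\dot\gamma$, and similarly for $\beta$, so the steps used are invertible. Thus $K+KJ+KJ_\gamma$ is a module. Its composition factors have rank one, with divisors among
\[
0,\qquad\Delta(\alpha,\beta),\qquad\Delta(\alpha,\beta)-\Delta(\alpha-\gamma,\beta-\gamma).
\]
No difference of two of these takes the value $3$, so the module is inert.
\end{proof}

Now take a regular series, and let $u_k$ be the summand of $g_0$. Raising $\alpha_i$ by one multiplies $u_k$ by $(k+\alpha_i)/\alpha_i$. Lowering $\beta_j$ by one multiplies it by $(k+\beta_j-1)/(\beta_j-1)$. For a polynomial $p$, telescoping gives
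\begin{equation}\label{tele}
\sum_ku_k\big[w(k+\alpha_1)(k+\alpha_2)p(k+1)-(k+\beta_1-1)(k+\beta_2-1)p(k)\big]=-(\beta_1-1)(\beta_2-1)p(0),
\end{equation}
whenever the $g_j$ involved are defined. Hence the $g_j$ lie in
\[
M=K+Kg_0+Kg_1\quad(w\ne1),\qquad M=K+Kg_0\quad(w=1).
\]
Modulo $K$, the contiguous relations that result are those satisfied by the sum of $u_k$ over $k\in1-\beta_1+\Z$. That sum is a Gauss function, with Euler integral
\begin{equation}\label{euler}
\begin{gathered}
Y=\Lambda\int_0^1x^{m_{21}}(1-x)^{-m_{22}-1}(1-wx)^{-m_{11}-1}\,dx,\\
\Lambda=\frac{\Gamma(\beta_1)\Gamma(\beta_2)\Gamma(m_{11}+1)}{\Gamma(\alpha_1)\Gamma(\alpha_2)\Gamma(-m_{22})}\,w^{1-\beta_1}.
\end{gathered}
\end{equation}
Gauss's contiguous relations are invertible because no $m_{ij}$ is $\equiv0$, so $M$ is a module. (If $w=1$ and $\sigma$ is constant, first make the steps which increase $\sigma$.) If moreover no $\alpha_i$ or $\beta_j$ is $\equiv0$, nor $\sigma$ when $w=1$, then $M$ depends only on the parameters modulo $\equiv$.

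For $w=1$, Gauss's theorem shows that $Y$ is a periodic factor times $\prod\Gamma(x)$, where $x$ runs over the nine entries, up to integer shifts, of
\begin{equation}\label{regge}
X=\begin{pmatrix}\beta_1&-\alpha_1&m_{11}\\-\alpha_2&\beta_2&m_{22}\\m_{21}&m_{12}&\sigma\end{pmatrix}.
\end{equation}
Each row and each column has sum $0$. This arrangement is Regge's \cite{Re}.

\subsection{Two families that can be discarded}
Call a regular series a \emph{Kummer series} if no $\alpha_i$ or $\beta_j$ is $\equiv0$ and, after renumbering, either
\[
w=-1,\quad\alpha_1+\beta_1\equiv\alpha_2+\beta_2,\qquad\text{or}\qquad w=\hf,\quad\alpha_1+\alpha_2\equiv2\beta_1.
\]

\begin{lemma}\label{kummer}
A Kummer series is a $K$-linear combination of closed forms and short series with $w=1$.
\end{lemma}
\begin{proof}
Let $w=-1$. We may assume $\alpha_i+\beta_i=1+A$ with $\operatorname{Re}A(0)>3$. Whipple's transformation \cite[\S4.4, (2)]{Ba}, with one numerator parameter equal to $1$, reads
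\begin{equation}\label{whipple}
\sum_k u_k\,\frac{(A+2k)\,(d)_k}{(1+A-d)_k}=(A-d)\,g_0(1+A-\alpha_1-\alpha_2,\,d;\,\beta_1,\beta_2;\,1).
\end{equation}
For $d=A/2$ the left side is $Ag_0$, and for $d=(A+1)/2$ it is $Ag_0+2g_1$.

Let $w=\hf$. We may assume $2\beta_1=\alpha_1+\alpha_2+1$. It is enough to treat $g_0$, since lowering $\beta_2$ then gives $g_1$. Define $A,b,c$ by $\beta_2=2-A$, $\alpha_1=2b-A-1$ and $\alpha_2=2c-A-1$. Let $W(A)=g_0(\frac A2,\frac{A+1}2;b,c;1)$, and let $Y(A)$ be its gamma product. No entry of the matrix \eqref{regge} of $W$ is $\equiv0$. Formula \eqref{tele} for $W(A-1)$, with $p=1$, gives
\[
W(A)+\frac{2(b-1)(c-1)}{(\beta_1-1)(\beta_2-1)}=\frac{\alpha_1\alpha_2}{2(\beta_1-1)(\beta_2-1)}\,W(A-1).
\]
Lowering $A$ by one raises $\alpha_1,\alpha_2,\beta_1,\beta_2$ by one, so iteration gives
\[
W(A)+\frac{2(b-1)(c-1)}{(\beta_1-1)(\beta_2-1)}\,g_0=Y(A)\lim_{n\to\infty}\frac{W(A-n)}{Y(A-n)}.
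\]
By the contiguous relations, $\tau$ changes the last quotient by $1/Y(A-n)$ times a rational function of $a$ and $n$. This is $2^{-n}n^{O(1)}$, so the limit is periodic.
\end{proof}

The case $\alpha_1=\alpha_2=d=a+\hf$, $A=2a+\hf$ of \eqref{whipple} is the reduction of Bauer's series:
\begin{equation}\label{bauer}
\sum_{n=0}^\infty(-1)^n\frac{(a+\frac12)_n^3}{(a+1)_n^3}\,[4(n+a)+1]=2a\sum_{k=0}^\infty\frac{(\frac12)_k(a+\frac12)_k}{(a+1)_k^2}.
\end{equation}

\section{Short series with argument $1$}
We use step functions, as in Landau's criterion for factorial ratios. Let $x_1,x_2,x_3$ be real parameters with sum $\equiv0$, none of them $\equiv0$. Their \emph{sign function} is
\[
\varepsilon=3-2\big(\{x_1\}+\{x_2\}+\{x_3\}\big),
\]
where the braces denote fractional parts. Away from the roots it equals $\pm1$. It changes sign at every root, and its jump is twice $[x_1]+[x_2]+[x_3]$.

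Suppose that $D$ is a sum of three such divisors. At each integer the sum of the three sign functions jumps by $6$, so it passes from $-3$ to $3$. Therefore
\begin{equation}\label{signs}
\varepsilon_1+\varepsilon_2+\varepsilon_3=3,\ 1,\ -1,\ -3\quad\text{on}\quad(0,s),\ (s,\hf),\ (\hf,1-s),\ (1-s,1)\pmod1.
\end{equation}

For a list of parameters put $\mathcal E=\sum\dot x\ln|\dot x|$. If the slopes add up to $0$, this is the logarithm of the rate of $\prod\Gamma(x)$.

\begin{lemma}\label{matrix}
Let $X$ be a $3\times3$ matrix of parameters whose rows and columns have sum $\equiv0$. Suppose that $\sum_{x\in X}[x]=D$ and $\mathcal E(X)>0$. Then, up to transposition and permutations of rows and columns, $X$ is congruent to the matrix \eqref{regge} of one of the lines 1--5 of Table 1.
\end{lemma}
\begin{proof}
Since $D(0)=3$, no entry is $\equiv0$. We may assume that the entries are real. Indeed, the $\Q$-span of $1$, $s$ and the nine constant terms has a $\Q$-linear injection into $\mathbb R$ fixing $1$ and $s$, and this preserves the hypotheses and the conclusion. So \eqref{signs} holds for the rows and for the columns. In this proof a \emph{line} is a row or a column.

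\emph{Step 1: every root outside $\hf\Z$ lies in $\Z\pm s$ and belongs to a single entry, whose slope is negative.} By \eqref{signs} there are no roots in $\Z+(0,s)$. Let $s<\hf$. At a point of $\Z+s$ exactly one row and one column change sign. So the point is a root of a single entry $x_0$, and $\dot x_0<0$.

Suppose that the next root comes before the next point of $\Z+\hf$. There the row and column of $x_0$ return to $+1$, while exactly one other row and one other column change to $-1$. The entries with this root thus lie in two rows and two columns. No line contains exactly two of them, so they form a diagonal of a $2\times2$ submatrix. The one in the row of $x_0$ has positive slope. Its column therefore changes to $+1$, so it is $x_0$ itself, a contradiction. The substitution $x(a)\mapsto-x(-a)$ deals with the other half of the period.

\emph{Step 2: the lines.} In each line, every integer is a root of an entry of positive slope. There are at most two such entries, and their roots lie in $\hf\Z$. Two proper residue classes cover $\Z$ only if they are the even and the odd numbers. So either the line has an entry $\equiv a$ or $\equiv2a$, which we call \emph{full}, or it is congruent to $(\frac a2,\frac{a+1}2,\hf-a)$ in some order.

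A line with an entry of slope $d>0$ has $\mathcal E\le d\ln2$. A line with two slopes $\ge\hf$ has $\mathcal E\le-\ln2$. If a line is $(\frac a2,\frac{a+1}2,\hf-a)$, the three lines crossing it give $\mathcal E(X)\le-\ln2-\ln2+2\ln2=0$. So every line has a full entry.

\emph{Step 3: three full entries lie in distinct rows and columns.} Otherwise, by Hall's theorem, we may assume that $x_{12},x_{13},x_{21},x_{31}$ are full. Their slopes satisfy $\dot x_{12}+\dot x_{13}=\dot x_{21}+\dot x_{31}$. If all four equal $d$, the rows give $\mathcal E(X)\le-2d\ln2+d\ln2+d\ln2=0$. If not, the rows of slopes can be taken to be
\[
(-3,1,2),\qquad(1,v,-1-v),\qquad(2,-1-v,v-1).
\]
Then
\[
\mathcal E(X)=\ln\tfrac{16}{27}+v\ln|v|+(v-1)\ln|v-1|-2(v+1)\ln|v+1|.
\]
The derivative is $\ln\big(|v(v-1)|/(v+1)^2\big)$, which is positive for $v<-\frac13$ and negative for $v>-\frac13$. The value at $-\frac13$ is $0$, so again $\mathcal E(X)\le0$.

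\emph{Step 4.} Two of these three full entries have the same slope. So we may assume
\[
X\equiv\begin{pmatrix}da&x-da&-x\\y-da&da&-y\\-y&-x&ea\end{pmatrix},\qquad x+y=ea,\quad\dot x\ge\dot y,\quad d,e\in\{1,2\}.
\]
The entry $-x$ occurs twice, so by Step 1 its roots lie in $\hf\Z$. If $\dot y<0$, then $\dot x>e$, which forces $x\equiv2a$ and $e=1$. Then $d=1$ because $x-da\not\equiv0$. Every row has slopes $1,1,-2$, and $\mathcal E(X)<0$.

So $\dot y\ge0$. No integer is a root of $x$, for the third row would change to $-1$ there. Hence the roots of $x$ lie in $\Z+\hf$. Since $\dot x\ge e/2$, either $x\equiv a+\hf$, or $e=1$ and (transposing if necessary) $x\equiv\frac a2+\frac14$.

In the first case $(d,e)=(1,1)$ gives $\mathcal E(X)=0$, while $(1,2)$, $(2,2)$ and $(2,1)$ give the matrices of $f_1$, $f_2$ and $f_4$. In the second case $d=1$ and $d=2$ give those of $f_3$ and $f_5$.
\end{proof}

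\begin{proposition}\label{A}
A regular short series with $w=1$ lies in a sum of $E_1,\dots,E_5$ and inert modules.
\end{proposition}
\begin{proof}
If $M$ is not inert, then $KY\cong L$, and Lemma \ref{matrix} applies to \eqref{regge}. We omit $w=1$ from the notation. The Kummer--Thomae transformation \cite[Cor.~3.3.5]{AAR} gives
\[
(\sigma-1)\,g_0(\alpha_1,\alpha_2;\beta_1,\beta_2)=(\beta_2-1)\,g_0(\beta_1-\alpha_1,\beta_1-\alpha_2;\beta_1,\sigma).
\]
Dougall's bilateral sum \cite[Thm.~2.8.2]{AAR} says that
\[
g_0(\alpha_1,\alpha_2;\beta_1,\beta_2)+\frac{(1-\beta_1)(1-\beta_2)}{(1-\alpha_1)(1-\alpha_2)}\,g_0(2-\beta_1,2-\beta_2;2-\alpha_1,2-\alpha_2)
\]
is a closed form. The first formula exchanges the last two rows and the last two columns of $X$. The second exchanges its first two columns, and $\alpha_1\leftrightarrow\alpha_2$ transposes it. These operations generate all 72 symmetries. So, modulo closed forms, $M$ is the module of one of the lines 1--5 of Table 1, which is $E_i$.
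\end{proof}

\section{Short series with other arguments}

\subsection{The monodromy of Euler's integral}
Take a regular series with $w\ne1$. Let $H$ be the twisted de Rham cohomology, over $K$, of the integrand in \eqref{euler}. It is a module of rank two, and $M/K$ is a quotient of $K\Lambda\otimes H$. At $0,1,1/w,\infty$ the integrand has exponents
\[
\mu_1,\mu_2,\mu_3,\mu_4\equiv m_{21},\,-m_{22},\,-m_{11},\,m_{12}.
\]

The splitting of $H$ underlies the strange evaluations of Gauss's function, studied in \cite{GS,Eb,BF,IK}. We need only one special kind of splitting. The exceptional case below corresponds to Gosper's evaluation at $\frac14$ and its transforms. In a real range of parameters, it is known that a constant exponent must be $\hf$; see \cite[Thm.~1.1]{IK}.

\begin{lemma}\label{split}
The module $H$ is semisimple, and the divisor of a factor of rank one takes only the values $0,\pm1$. If $H=L_1\oplus L_2$ with $L_1,L_2$ of rank one, then $\dv L_1+\dv L_2=\sum[\mu_i]$. If moreover $\dv L_1(0)=1$ and $\dv L_2(0)=-1$, then one of the following holds.
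\begin{enumerate}
\item[(a)] An involution of $\mathbb P^1$ fixes two of the four points and exchanges the other two, whose exponents are congruent.
\item[(b)] In a suitable coordinate the points are $0,1,\infty,\frac43$. Their exponents are congruent to $t+\hf,\ 2t,\ -3t,\ \hf$, where $t=na$ with $n\in\Q^*$. The two divisors are $[t]+[2t]-[3t]$ and $[t+\hf]-[t]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write the integrand as $\phi(x)^{a/N}\psi(x)$, with $\phi$ rational and $\psi$ independent of $a$. If $\phi=1$, then $H$ is trivial and there is nothing to prove. Otherwise the points with $\dot\mu_i\ne0$ are the zeros and poles of $\phi$. We call the remaining ones \emph{marked}; $\psi$ is branched there. By \emph{critical points} we mean those of $\phi$ other than zeros and poles. The numbers of critical points (with multiplicity) and of marked points add up to $2$. Their images in $\C^*$ are the \emph{singular values}.

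The branches of $\psi$ on the sheets of $\phi$ form a local system $V$, with one basis vector $e_i$ for each sheet. Its monodromy is monomial and transitive on the sheets. It is induced from a character of a subgroup of finite index, so it is semisimple. Let $h_0$ and $h$ be the monodromies along a small and a large positive circle about $0$. Their cycles correspond to the zeros and to the poles of $\phi$. Put $\xi=e^{2\pi ia/N}$. A zero with exponent $\mu$ contributes $1-e^{2\pi i\mu}$ to $\det(1-\xi h_0)$, and a pole contributes $1-e^{-2\pi i\mu}$ to $\det(1-\xi h)$.

The map $\phi$ is finite over $\C^*$ and $\psi$ is branched at the marked points. So $H$ is the algebraic Mellin transform of the middle extension of $V$ to $\C^*$. We use the following standard facts (\cite{LS}, \cite[Ch.~3]{Ka}, \cite[\S3]{BH}).
\begin{itemize}
\item For an irreducible local system $W$ this transform is simple or zero. Its rank is the sum of $\operatorname{rank}(\rho-1)$ over the local monodromies $\rho$ at points of $\C^*$.
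\item If this rank is one, $W$ is hypergeometric. Then $h_0$ and $h$ have no common eigenvalue on $W$, and each has one Jordan block per eigenvalue.
\item In that case the transform is spanned by $y^{a/N}$ times a gamma quotient of rate $1$, where $y$ is the singular value. Its divisor is that of $\det(1-\xi h_0|W)/\det(1-\xi h|W)$ as a function of $a$.
\end{itemize}
Monomial matrices are diagonalizable, so the first two sentences of the lemma follow.

Under the last hypothesis, $V$ is the sum of two hypergeometric systems $V_1,V_2$ and a system without singular values. Moreover:
\begin{equation}\label{star}
\text{$h_0$ has the eigenvalue $1$ on $V_1$ but not on $V_2$, and $h$ has it on $V_2$ but not on $V_1$.}
\end{equation}
In particular $\mu(0)\in\Z$ for some zero and for some pole.

\emph{Step 1: there is only one singular value, and no marked point is critical.} If either statement fails, the non-trivial eigenvectors of the local monodromies give $v_j\in V_j$, each supported on at most two sheets. The corresponding linear forms $v_j^*$ have the same supports. Since $v_2^*$ kills all translates of $v_1$, no translate of the support of $v_1$ meets that of $v_2$ in exactly one sheet.

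By transitivity, both supports then have two elements, and their translates partition the sheets into $b$ pairs. The plane of each pair is spanned by a translate of $v_1$ and a translate of $v_2$. The local monodromies preserve every pair, so $h_0$ and $h$ permute the pairs cyclically. There is a critical point, so there are at least three zeros and poles. Hence one of $h_0,h$ has two cycles. Its $b$-th power is diagonal and preserves $V_1$, so it is scalar. It therefore has the same eigenvalues on $V_1$ and on $V_2$, against \eqref{star}.

So $h_0=\rho h$, where $\rho$ is the monodromy at the singular value. Call a sheet $i$ \emph{special} if $\rho e_i\ne e_i$. Cut the cycles of $h$ into \emph{arcs}, each running from a special sheet up to, but not including, the next one. The cycles of $h_0$ are made of the same arcs.

\emph{Step 2: there is no double critical point.} Otherwise $\rho$ is a $3$-cycle, with conjugate non-real eigenvalues on $V_1$ and $V_2$. Their eigenvectors are supported on all three special sheets. If all $\mu_i(0)$ are integers, $V$ is a permutation representation. Complex conjugation then exchanges $V_1$ and $V_2$, against \eqref{star}.

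Since $\sum\mu_i\equiv0$, exactly one zero and one pole have $\mu(0)\in\Z$. Let $c_0$ and $c_\infty$ be their cycles. The linear form $\ell$ fixed by $h$ has support $c_\infty$ and kills $V_1$. So $c_\infty$ contains at least two special sheets, and similarly so does $c_0$. There are four cycles in all, so $c_0$ and $c_\infty$ each consist of exactly two of the three arcs. They are distinct by transitivity, so they share exactly one arc. The vector $v$ fixed by $h_0$ has support $c_0$ and lies in $V_1$. But the terms of $\ell(v)$ along the common arc are equal and non-zero, a contradiction.

\emph{Step 3.} After scaling the basis, $\rho=1-\delta_1\delta_1^*-\delta_2\delta_2^*$, with disjoint supports. A critical point gives $\delta=e_i-e_j$ and $\delta^*=e_i^*-e_j^*$. A marked point with monodromy $\omega$ gives $\delta=e_i$ and $\delta^*=(1-\omega)e_i^*$. Put
\[
\Pi_{kl}=\delta_k^*(1-\xi h)^{-1}\delta_l .
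\]
This is the matrix of $(1-\rho)(1-\xi h)^{-1}$ on the image of $1-\rho$. That plane meets $V_1$ and $V_2$ in eigenlines of $\Pi$ which do not depend on $\xi$. The eigenvalues $\lambda_j$ satisfy
\begin{equation}\label{lam}
\frac{\det(1-\xi h_0|V_j)}{\det(1-\xi h|V_j)}=1+\lambda_j(\xi)-\lambda_j(0).
\end{equation}
By \eqref{star}, $\lambda_1-\lambda_2$ has a pole at $\xi=1$. Hence
\begin{equation}\label{prop}
\text{$\Pi_{11}-\Pi_{22}$, $\Pi_{12}$, $\Pi_{21}$ are constant multiples of one function with a pole at $\xi=1$.}
\end{equation}
Since $\Pi_{12}(0)=0$, it follows that $\Pi_{11}(0)=\Pi_{22}(0)$ whenever $\Pi_{12}\ne0$.

To an arc of length $l$ from $i$ to $j$, with $h^le_i=ce_j$, attach the monomial $c\xi^l$. For special sheets $i,j$ on the same cycle, $e_j^*(1-\xi h)^{-1}e_i$ is the product of the monomials from $i$ to $j$, divided by one minus the product around the cycle. For sheets on different cycles it is $0$. The product around a cycle of $h$ or $h_0$ is the corresponding $e^{\mp2\pi i\mu}$, if for $h_0$ we include the factors $\omega$.

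Replacing $a$ by $-a$ if necessary, we assume that $\phi$ has no more poles than zeros. There are five configurations. In each, a permutation of the sheets commuting with $h$ and $\rho$ gives an automorphism of $\phi$.

\emph{Case 1: two marked points.} There is one cycle, with arcs $B_1,B_2$. The off-diagonal entries of $\Pi$ are non-zero multiples of $B_k/(1-B_1B_2)$. By \eqref{prop}, the arcs have equal length and the two $\omega$ agree. The half turn of the cycle gives (a).

\emph{Case 2: two critical points and one pole.} There are three zeros, so the transpositions of $\rho$ do not cross. Take $\delta_1=e_1-e_2$ and $\delta_2=e_3-e_4$, with arcs $A,B_1,C,B_2$ along $1\to2\to3\to4\to1$. Let $U$ be their product. The zeros have monomials $A$, $C$, $B_1B_2$, and
\begin{gather*}
(1-U)(\Pi_{21},\Pi_{12})=-(1-A)(1-C)\,(B_1,B_2),\\
(1-U)(\Pi_{11}-\Pi_{22})=(C-A)(1-B_1B_2).
\end{gather*}
By \eqref{prop}, $B_1$ and $B_2$ have the same degree, and at $\xi=1$ we have $U=1$, $A\ne1$, $C\ne1$. The monomial of some zero equals $1$ there, so $B_1B_2=1$. Then $\Pi_{11}-\Pi_{22}$ has no pole at $1$, so it vanishes and $A=C$. The half turn gives (a).

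\emph{Case 3: two poles, whose cycles are joined by both transpositions.} With the same $\delta_k$, the arcs are $X_1,X_2$ along $1\to3\to1$ and $Y_1,Y_2$ along $2\to4\to2$. The zeros have monomials $X_1Y_2$ and $X_2Y_1$. We have $\Pi_{11}=\Pi_{22}$, and the off-diagonal entries are
\[
\frac{X_k}{1-X_1X_2}+\frac{Y_k}{1-Y_1Y_2},\qquad k=1,2.
\]
Both are non-zero because $\lambda_1\ne\lambda_2$. By rescaling $e_3$ and $e_4$ we make them equal. This equality says that $\mathbf e_1+\mathbf e_3=0$, for the elementary symmetric functions of
\[
Z_1,Z_2,Z_3,Z_4=X_1,\,-X_2,\,Y_1,\,-Y_2 .
\]
The $Z_i$ of lowest degree must have sum $0$.

Suppose there are exactly three of them. The equation then forces their second symmetric function to vanish. So the $Z_i$ are $u,\eta u,\eta^2u,-u^3$ in some order, where $\eta=e^{2\pi i/3}$. By \eqref{star}, at $\xi=1$ we have $Z_iZ_j=Z_iZ_k=-1$ for some distinct $i,j,k$. Then $Z_j=Z_k$ there, so we may take these two to be $u$ and $-u^3$. This gives $u^2=-1$ and $Z_iZ_j=-\eta^{\pm1}$, a contradiction.

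If there are two or four of lowest degree, the equation shows that the $Z_i$ form two opposite pairs. The pairing $X_k=-Y_k$ would give $\Pi_{12}=0$. So $(X_2,Y_2)$ equals $(X_1,Y_1)$ or $(Y_1,X_1)$, and exchanging the equal arcs gives (a).

\emph{Case 4: two poles, whose cycles are joined by one transposition.} With the same $\delta_k$, the arcs are $A,B_1,B_2$ along $1\to2\to3\to1$, with product $U$, and $Q$ along $4\to4$. The zeros have monomials $A$ and $B_1B_2Q$, and
\[
(1-U)(\Pi_{21},\Pi_{12})=(1-A)\,(-B_1,B_2).
\]
As in Case 2, $B_1$ and $B_2$ have the same degree $b$, and at $\xi=1$ we have $U=1$, $A=\zeta\ne1$ and $B_1B_2Q=1$. So $A=\zeta\xi^l$ and $Q=\zeta\xi^q$. By \eqref{prop} there is a constant $\kappa$ such that
\[
(1-U)(\Pi_{22}-\Pi_{11})=\frac{1-U}{1-Q}-1+A+B_1B_2=\kappa\,\xi^b(1-A).
\]
This is a polynomial, so $U=Q^k$ with $\zeta^k=1$ and $kq=l+2b$. Thus
\[
Q+\dots+Q^{k-1}+\zeta\xi^l+\zeta^{-1}\xi^{2b}=\kappa\,(\xi^b-\zeta\xi^{b+l}).
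\]
Counting monomials gives $k\le5$. At $\xi=1$ we get $\kappa(1-\zeta)=\zeta+\zeta^{-1}-1$, so $\kappa\ne0$.

If $l=b$, then $q=b$ and $k=3$. The coefficients give $2\zeta=\kappa$ and $2\zeta^2=-\kappa\zeta$, which is impossible. If $l\ne b$, both terms on the right are powers of $Q$. So $q$ divides $b$ and $l$, and $\zeta^{l/q}=-\zeta$. Then $k$ is even, which forces $k=4$, $b=q$, $l=2q$ and $\zeta=-1$. The coefficient of $\xi^{2q}$ is now $-1$ on the left and $0$ on the right. So this case does not occur.

\emph{Case 5: one critical point and one marked point.} This is Case 4 without the sheet $4$, and with $\delta_2=e_3$. Again $\Pi_{12}\ne0$, so $\omega=-1$. The zeros have monomials $A$ and $-B_1B_2$, and
\[
(1-U)\,\Pi=\begin{pmatrix}2-A-B_1B_2&B_2(1-A)\\-2B_1(1-A)&2\end{pmatrix}.
\]
As before we find $A=-\xi^l$ and $B_1B_2=-\xi^{2b}$. By \eqref{prop}, $\xi^l+\xi^{2b}$ is proportional to $\xi^b+\xi^{b+l}$, so $l=b$. Put $Z=\xi^b=e^{2\pi it}$. The exponents are those of (b), and the two quotients \eqref{lam} are
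\[
\frac{(1-Z)(1-Z^2)}{1-Z^3}\qquad\text{and}\qquad\frac{1+Z}{1-Z}.
\]
Finally, the permutations determine the covering together with its marked point. Three arcs of length $b$ are realized by $\big(x(1-x)^2\big)^b$ with the marked point $\frac43$, because $x(1-x)^2$ takes its critical value $\frac4{27}$ there. This gives (b).
\end{proof}

\subsection{The remaining series}

\begin{proposition}\label{B}
A regular short series with $w\ne1$ which is not a Kummer series lies in a sum of $E_4,E_6,E_7,E_8$ and inert modules.
\end{proposition}
\begin{proof}
Suppose that $M$ is not inert. Then $H=L_1\oplus L_2$ with $L\cong K\Lambda\otimes L_1$. Writing $\Delta_{ij}=\Delta(\alpha_i,\beta_j)$, we get
\begin{equation}\label{two}
D=\Delta_{11}+\Delta_{22}+\dv L_1=\Delta_{12}+\Delta_{21}-\dv L_2 .
\end{equation}
So at every integer $\Delta_{ij}=\dv L_1=1$ and $\dv L_2=-1$. In particular no $\alpha_i$ or $\beta_j$ is $\equiv0$, and the last part of Lemma \ref{split} applies.

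In case (a) the four points are harmonic, so $w=-1$ or $\hf$. The congruence of exponents is then the one that defines a Kummer series. So we are in case (b). We number the parameters so that $m_{11}\equiv\hf$.

The two divisors in (b) take opposite non-zero values only at roots of $t$, so $n$ is an integer. Put
\[
S_d=\Delta(da+\hf,da),\qquad C_d=\Delta(3da,da).
\]
Then $(\dv L_1,-\dv L_2)$ is $(C_n,S_n)$ if $n>0$, and $(S_{-n},C_{-n})$ if $n<0$.

Write $\theta=\beta_1$, so that $\alpha_1\equiv\theta+\hf$. Since $\Delta_{11}=1$ on $\Z$, we have $\theta\equiv da$ or $\theta\equiv\hf-da$ for an integer $d\ge1$, and $\Delta_{11}=S_d$. The six orderings of $0,1,\infty$ in (b) give $w=\frac34,\frac14,-\frac13$ and their reciprocals. Since $|w|\le1$, we are left with
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
w&\frac34&\frac14&-\frac13\\ \hline
\beta_2&\theta+3t+\frac12&\theta-2t+\frac12&\theta-2t+\frac12\\
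\alpha_2&\theta+t+\frac12&\theta+t+\frac12&\theta-3t
\end{array}
\]

Since $[pa+\hf]=[2pa]-[pa]$, the function $D$ is a combination of the $[pa]$ with $p\in\Z$. So it is supported on $\Q$, and $D(c)$ depends only on the denominator of $c$. This forces $s\in\{\frac12,\frac13,\frac14,\frac16\}$.

Now \eqref{signs} applies to both sums in \eqref{two}. It gives $s\le1/(3|n|)$ and $s\le1/(2d)$, so $|n|\le2$ and $d\le3$. Within $(0,\hf)$, the sign functions of $S_1,S_2,S_3,C_1,C_2$ are negative on
\[
\emptyset,\qquad(\tfrac14,\hf),\qquad(\tfrac16,\tfrac13),\qquad(\tfrac13,\hf),\qquad(\tfrac16,\tfrac14)\cup(\tfrac13,\hf).
\]
By \eqref{signs}, the negative sets of $S_d$, $\dv L_1$ and $\Delta_{22}$ partition $(s,\hf)$, apart from finitely many points. This leaves seven pairs $(n,d)$, and it determines the negative set $I$ of $\Delta_{22}$. The next table lists $I$ and the pairs $\beta_2,\alpha_2$. In it $p$ stands for $pa$, and $p'$ for $pa+\hf$.
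\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{r|c|ccc|ccc}
 &&\multicolumn{3}{c|}{\theta\equiv da}&\multicolumn{3}{c}{\theta\equiv\frac12-da}\\
n,d&I&w=\frac34&\frac14&-\frac13&\frac34&\frac14&-\frac13\\ \hline
1,1&(s,\frac13)&4',2'&\boxed{-1',2'}&\boxed{-1',-2}&2,0&-3,0&-3,-4'\\
1,3&\emptyset&6',4'&1',4'&1',0&0,-2&-5,-2&-5,-6'\\
2,1&(\frac14,\frac13)&7',3'&-3',3'&-3',-5&5,1&-5,1&-5,-7'\\
-1,1&(s,\frac12)&\boxed{-2',0'}&3',0'&3',4&\boxed{-4,-2}&\boxed{1,-2}&\boxed{1,2'}\\
-1,2&(s,\frac14)&\boxed{-1',1'}&4',1'&4',5&-5,-3&0,-3&0,1'\\
-1,3&(\frac13,\frac12)&0',2'&5',2'&5',6&-6,-4&-1,-4&-1,0'\\
-2,1&(\frac16,\frac14)&-5',-1'&5',-1'&5',7&-7,-3&3,-3&3,5'
\end{array}
\]
Neither $\beta_2$ nor $\alpha_2$ may be $\equiv0$. Also, the roots of $\beta_2$, $\alpha_2$ and $\alpha_2-\beta_2$ in $(0,\hf)$ must together be exactly the boundary points of $I$ in that interval. Only the seven boxed pairs pass these two tests.

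The singular value is $\phi(1/w)$. With $p=\dot\alpha_2$ and $q=\dot\beta_2$, the rate of $K\Lambda\otimes L_1$ is therefore
\[
\frac1{|z|}=\frac{|q|^q}{|p|^p\,|q-p|^{q-p}}\,|w|^{-q}\,|1-w|^{q-p}.
\]
For the boxed pairs, read row by row, this equals
\[
4,\quad\tfrac{16}9,\quad9,\quad\tfrac{81}{256},\quad\tfrac14,\quad\tfrac9{16},\quad48.
\]
Since $|z|<1$, the parameters are congruent to those of line $4'$, 8, 6 or 7 of Table 1.

So $M$ contains the function $Rg_0$ of that line, which differs from the corresponding $f_i$ by a closed form. By Lemma \ref{gosper} it is not in $K$. It spans a submodule of $M/K$ whose divisor equals $3$ at $0$. The divisor of $K\Lambda\otimes L_2$ equals $1$ at $0$. Hence $M$ is the sum of $KRg_0$ and the preimage of the image of $K\Lambda\otimes L_2$, and this preimage is inert.
\end{proof}

\section{Proof of the Theorem}
Table 1 and \eqref{new} give (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is clear. Assume (i). Then $f$ is algebraic over a field generated by finitely many closed forms and short series. By Lemma \ref{kummer} we may assume that none of them is a Kummer series, and then we fix $N$. By Lemma \ref{degenerate} and Propositions \ref{A} and \ref{B}, each generator lies in a sum of $E_1,\dots,E_8$ and inert modules. Lemma \ref{galois} now gives (iii).\qed

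\subsection*{Conclusion}
Guillera's list of reductions of the series \eqref{f} lacked exactly one series. The existence of a reduction also forces \eqref{f} to be a Ramanujan series, since this was not assumed.

The proof shows as well that the extended series for $1/\pi^2$ with $|z|<1$ are transcendental over $\mathcal F$. For them the divisor of $L$ equals $5$ at the integers, so every module met above is inert, and Lemma \ref{gosper} holds with the same proof. Thus the three factorials in the identities (14), (17) and (20) of \cite{G1} cannot be lowered to two.

We have not determined which series for $1/\pi^2$ reduce to series with three or four factorials. Nor have we classified the WZ-pairs for $1/\pi$ whose sums over $k$ are at least as long as \eqref{f}, such as those of \cite{G2}.

\end{document}
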